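\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Col}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}{Notation}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Central measures on the causal set of Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Throw points into the positive quadrant according to a Poisson process, and say that one point precedes another if it is smaller in both coordinates. Every point has finitely many predecessors, and infinitely many points have none. Turned by $45^\circ$, the quadrant becomes the future light cone of the Minkowski plane, and the order becomes causality. The same construction in the light cone of any dimension $d\ge2$ gives a poset $X$, the causal set that Bombelli, Lee, Meyer and Sorkin \cite{BLMS} proposed as a discrete model of space-time.

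The finite down-sets, or \emph{ideals}, of $X$ form a distributive lattice. Its Hasse diagram is a graded graph in which an upward edge adds one point. The paths from $\varnothing$ to an ideal $\lambda$ are the linear extensions of $\lambda$. A probability measure on infinite paths is \emph{central} if, conditionally on passing through $\lambda$, all paths from $\varnothing$ to $\lambda$ are equally likely. The \emph{Martin boundary} consists of the central measures that are limits of uniform measures on paths to distant vertices. See Vershik \cite{V1,V2} for the general theory.

If $X$ is replaced by the lattice quadrant $\Z_+^2$, we get the Young graph, whose boundary is known from Thoma \cite{Th} and Vershik and Kerov \cite{VK}. The other $1$-differential modular lattice gives the Young--Fibonacci graph. Goodman and Kerov \cite{GK} found its Martin boundary. Its ergodicity was proved by Gnedin and Kerov \cite{GnK} for the Plancherel measure, and by Bochkov and Evtushevsky \cite{BE,E} for the remaining measures. These graphs have finite levels, so central measures exist by compactness. The graph of $X$ has infinite levels, and the first question is whether it has any central measure at all.

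This question has a physical meaning. A path is a history in which space-time is born point by point, and centrality is the requirement of general covariance imposed on such histories by Rideout and Sorkin \cite{RS}. Brightwell and Georgiou \cite{BG} showed that the particular models of \cite{RS} do not approximate Minkowski space. Brightwell and Luczak \cite{BL1,BL2} then developed the theory of arbitrary central (in their terms, order-invariant) measures. They name as its motivating open problem whether such a measure can produce a causal set resembling space-time. In \cite{BL3} they consider the Poisson model and ask whether the probability that a given point comes first in a large ideal has a nonzero limit. They observe that the known estimates for linear extensions are too weak to decide this.

The aim of this paper is to answer these questions. Our main result, Theorem~\ref{main}, says that in every dimension this probability tends to zero, uniformly over ideals of all shapes. Hence the causal set of the Minkowski cone has no central measure, and its Martin boundary is empty (Corollary~\ref{cor}). The same holds for the Poisson order in the orthant $(0,\infty)^d$. The light cone is a borderline case, being the universe whose scale factor grows linearly in time. Theorem~\ref{cosm} treats flat universes on both sides of this border. Those with scale factor $t^\gamma$, $0\le\gamma<1$, have no central measure. Those with $\gamma>1$, and the flat model with a positive cosmological constant, are generated in full by a central measure. We do not treat the flat model with $\gamma=1$, and Theorem~\ref{main} gives no rate of convergence.

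The proof shows that a central measure would produce a supersolution of a Lorentz-invariant elliptic equation with sublevel sets of finite volume. The strong minimum principle excludes this. The theorem of Bombelli, Henson and Sorkin \cite{BHS}, that no point of $X$ can be selected equivariantly, is not sufficient here, since a central measure may break the symmetry. We borrow Fishburn's inequality \cite{Fi}, Sch\"utzenberger's promotion and Stanley's transfer map \cite{St1,St2}, and the mass transport principle \cite{BS}. The entropy estimate follows the pattern of the variational principle for tilings \cite{CKP}. Cruder estimates for random orders are in \cite{BB,Br}. For $d=2$ or the light cone, our operator is the case $p=0$ of the $p$-d'Alembertian, whose ellipticity for $p<1$ is exploited in \cite{BGMOS}.

\newpage
\section{Preparation for the proof of the main Theorem}

\begin{Not}
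Let $d\ge2$. Throughout, $C\subset\R^d$ is either the open light cone $\{z_1>(z_2^2+\dots+z_d^2)^{1/2}\}$ or the orthant $(0,\infty)^d$.
\begin{itemize}
\item We write $z\le z'$ if $z'-z\in\overline C$, and $z\ll z'$ if $z'-z\in C$. The word ``increasing'' refers to this order and is meant weakly.
\item $X$ is a Poisson process of unit intensity in $C$, with this order.
\item $V(z)=\vol\{z':0\le z'\le z\}$. It equals $\mathrm{const}\cdot(z_1^2-z_2^2-\dots-z_d^2)^{d/2}$ or $z_1\cdots z_d$, respectively. We fix $\e\in C$ with $V(\e)=1$.
\item $G_0$ is the group of Lorentz transformations preserving $C$, or the group of positive diagonal matrices of determinant $1$, respectively. The group $G$ is generated by $G_0$ and the dilations.
\item $\sigma=\frac1d\log V$. For a smooth function $v$ with $\nabla v\in C$ we put
$$\LL v=\dv\big((\nabla\sigma)(\nabla v)\big)=\sum_{i,j}\sigma_{ij}(\nabla v)\,v_{ij}.$$
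\end{itemize}
\end{Not}

\begin{Rem}\label{cone}
The following facts are checked directly in both cases.
\begin{enumerate}
\item The cone $C$ is self-dual. The group $G$ is transitive on $C$ and closed under transposition, and $V(gz)=|\det g|V(z)$. The group $G_0$ is unimodular and acts transitively on $\{V=1\}$ with compact stabilizers.
\item The Hessian of $\sigma$ is negative definite, and $\nabla\sigma,\nabla V\in C$. We have $\LL(v\circ g)=(\LL v)\circ g$ for $g\in G$, and $\LL(cv)=c^{-1}\LL v$ for $c>0$. Moreover $(\nabla\sigma)(\nabla V)=z/(dV)$, whence $\LL V=0$.
\item $\vol\{V<1\}=\infty$. For each $z_0\in C$ there is $c>0$ such that $V(z)\ge c|z|$ on $z_0+C$.
\end{enumerate}
\end{Rem}

\begin{Rem}\label{helly}
We use three standard facts about increasing functions.
\begin{enumerate}
\item A bounded increasing function on a cube is differentiable almost everywhere \cite{CC}. Its distributional gradient is a $\overline C$-valued measure, whose absolutely continuous part is the pointwise gradient.
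\item Increasing functions on a cube with a common bound form a compact set in $L^1$. If $f'$ is close enough to $f$ in $L^1$, then $f(z-\rho\e)-\rho\le f'(z)\le f(z+\rho\e)+\rho$ on a given compact subset of the interior, for a given small $\rho>0$.
\item Every sequence of increasing functions $f_k:C\to[0,\infty]$ has a subsequence that converges almost everywhere to an increasing lower semicontinuous $f$, in such a way that
\begin{equation}\label{epi}
\liminf f_k(z_k)\ge f(z)\ \text{ for all } z_k\to z,\qquad f_k(z_k)\to f(z)\ \text{ for some } z_k\to z.
\end{equation}
Indeed, make $f_k$ converge at all rational points, and let $f(z)$ be the supremum of these limits over rational $z'\ll z$.
\end{enumerate}
\end{Rem}

\begin{Not}
For a finite poset $\lambda$, let $q_\lambda(x)$ be the probability that a uniform linear extension of $\lambda$ begins with $x$, and put $Q_\lambda(x)=|\lambda|\,q_\lambda(x)$. Both vanish if $x\notin\lambda$. For functions $a,b$ on $\lambda$, let $\Pi(\lambda;a,b)$ be the polytope of increasing functions $t:\lambda\to\R$ with $a\le t\le b$.
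\end{Not}

\begin{Rem}
If $t$ is uniform on $\Pi(\lambda;0,R)$, then the order of its values is a uniform linear extension. The set of values is independent of this order, and is a sample of $|\lambda|$ independent uniform points of $[0,R]$.
\end{Rem}

\begin{Prop}\label{mono}
The uniform measure on $\Pi(\lambda;a,b)$ increases stochastically with $a$ and $b$, as long as the polytope has positive volume. If $\mu$ is an ideal and $U$ is an up-set of $\lambda$, both containing $x$, then
$$Q_\mu(x)\le Q_\lambda(x)\le Q_U(x).$$
\end{Prop}
\begin{proof}
Let $a\le a'$ and $b\le b'$. If $t\in\Pi(\lambda;a,b)$ and $t'\in\Pi(\lambda;a',b')$, then $\min(t,t')$ lies in the first polytope and $\max(t,t')$ lies in the second. This is the hypothesis of the Holley--Preston inequality \cite{Pr}, which gives the domination.

For $t$ uniform on $\Pi(\lambda;0,1)$ we have $Q_\lambda(x)=\lim_{s\to0}\PP(t(x)\le s)/s$. Fixing $t$ outside $\mu$ lowers the upper bounds on $\mu$. Fixing $t$ outside $U$ raises the lower bounds on $U$. The two inequalities follow.
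\end{proof}

\begin{Not}
Given a linear extension of $\lambda$ and $z\in\lambda$, pass from $z$ to its latest predecessor, and repeat until a minimal element is reached. Call this element $\pi(z)$. It depends only on the order in which the points below $z$ appear.
\end{Not}

\begin{Prop}\label{flux}
For a uniform linear extension of $\lambda$:
\begin{enumerate}
\item $Q_\lambda(x)=\sum_{z\in\lambda}\PP(\pi(z)=x)$;
\item for any ideal $\mu$, the probability that the $i$-th element lies in $\mu$ does not increase with $i$.
\end{enumerate}
\end{Prop}
\begin{proof}
1) Condition on the set of the first $i$ elements, and let $z$ be the $i$-th. Delete the label $i$. Along the path from $z$ to $\pi(z)$, move each label one step up. Put $0$ at $\pi(z)$, and add $1$ to all labels. This is dual promotion, a bijection of the set of linear extensions \cite{St2}. The new extension begins with $\pi(z)$, so $\pi(z)$ has the same law as the first element. Now sum over $i$.

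2) If the $(i+1)$-th element is in $\mu$ and the $i$-th is not, they are incomparable and can be exchanged.
\end{proof}

\begin{Not}
Let $X_N$ be a Poisson process of intensity $N$ in $\R^d$. An event holds \emph{with overwhelming probability} if it fails with probability $O(N^{-M})$ for every $M$. For a finite set $Y\subset\R^d$ and a set $K\subset\R^Y$, put
$$\Lambda_N(K)=\frac1N\Big(\log\vol K+\frac{|Y|}d\log N\Big).$$
This quantity is additive under Cartesian products.
\end{Not}

\begin{Prop}\label{hw}
There is a constant $C_0$ with the following property. For each cube $B$ of side $\ell$ there is $C_B$ such that, with overwhelming probability, chains in $X_N\cap B$ have at most $C_0\ell N^{1/d}$ elements, and antichains have at most $C_BN^{1-1/d}$.

On this event, for $Y\subset X_N\cap B$, the set $K$ of vectors $u\in\R_+^Y$ whose sum along every chain is at most $R$ satisfies
\begin{equation}\label{crude}
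\Lambda_N(K)\le\frac{|Y|}N\log\frac{3C_BRN}{|Y|}.
\end{equation}
\end{Prop}
\begin{proof}
The increments of a chain lie in $\overline C$, and their scalar products with $\e$ sum to $O(\ell)$. So the expected number of $k$-element chains is at most $(cN\ell^d)^k/(d(k-1))!$. This is exponentially small in $k$ for $k=\lceil C_0\ell N^{1/d}\rceil$, if $C_0$ is large.

An antichain lies on the boundary of the down-set it generates. This boundary is the graph of a function on $\e^\perp$ with a fixed Lipschitz constant. At mesh $N^{-1/d}$, such graphs are covered by $\exp O(N^{1-1/d})$ sets, each of volume $O(N^{-1/d})$. The Poisson tail bound and a union bound give the second claim.

By Dilworth's theorem, $Y$ splits into $w\le C_BN^{1-1/d}$ chains, say of sizes $m_j$. Then $\vol K\le\prod_j R^{m_j}/m_j!\le(3Rw/|Y|)^{|Y|}$, which is \eqref{crude}.
\end{proof}

\begin{Def}
Fix linearly independent $a_1,\dots,a_d\in C$ such that
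$$A=\{z:0<\langle a_i,z\rangle<1\text{ for all }i\}$$
has volume $1$. For each $p\in C$ fix $g_p\in G$ with $g_p^Tp=\e$, taking $g_\e=1$. A \emph{cell of slope $p$ and size $\ell$} is a set $z+\ell g_pA$.
\end{Def}

\begin{Rem}
A cell is cut out by increasing linear functions. Hence a chain meets a cell in a run of consecutive elements.
\end{Rem}

\begin{Not}
For a finite $Y\subset\R^d$, let $K(Y,p,\delta)$ be the set of $u\in\R_+^Y$ such that every chain $y_1<\dots<y_k$ in $Y$ satisfies
$$u(y_1)+\dots+u(y_k)\le\langle p,y_k-y_1\rangle+\delta.$$
\end{Not}

\begin{Prop}\label{tension}
There are $\kappa\in\R$ and, for every $\varepsilon>0$, a number $\delta(\varepsilon)>0$ with the following property. For every cell $D$ of slope $p$ and size $\ell$, and all $\delta,\varepsilon>0$, with overwhelming probability
\begin{align*}
\Lambda_N\big(K(X_N\cap D,p,\ell\delta)\big)&\ge(\kappa+\sigma(p)-\varepsilon)\vol D,\\
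\Lambda_N\big(K(X_N\cap D,p,\ell\delta(\varepsilon))\big)&\le(\kappa+\sigma(p)+\varepsilon)\vol D.
\end{align*}
\end{Prop}
\begin{proof}
Map $D$ affinely onto $A$ and divide $u$ by $\ell$. The intensity becomes $N\vol D$, the slope becomes $\e$, and the tolerance becomes $\delta$. Since $|\det g_p|=1/V(p)$, the quantity $N\Lambda_N$ for $D$ exceeds the corresponding quantity for $A$ by exactly $\sigma(p)\,|X_N\cap D|$. So it suffices to treat $D=A$ and $p=\e$.

Write $K(Y)=K(Y,\e,\delta)$. For $y\notin Y$ and $\theta=1/(|Y|+2)$,
$$(1-\theta)K(Y)\times[0,\theta\delta]\subset K(Y\cup\{y\})\subset K(Y)\times[0,\delta].$$
Thus adding a point changes $N\Lambda_N$ by $O(\log N+\log(|Y|+2))$. By McDiarmid's inequality and the concentration of $|X_N\cap A|$, the variable $\Lambda_N(K(X_N\cap A))$ is within any fixed distance of its mean $\phi_N(\delta)$ with overwhelming probability. The same bound shows that $\phi_N(\delta)-\phi_{N'}(\delta)\to0$ when $N'-N=O(N^{1-1/d})$.

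Cut $A$ into $k^d$ cells of size $1/k$. A chain meets at most $dk$ of them. So the product of their polytopes with tolerance $\delta/k$ is contained in the polytope of $A$ with tolerance $d\delta$. This gives $\phi_{k^dN}(d\delta)\ge\phi_N(\delta)$. Letting $k\to\infty$, we obtain
$$\liminf_N\phi_N(d\delta)\ge\limsup_N\phi_N(\delta).$$
Hence $\kappa=\inf_{\delta>0}\limsup_N\phi_N(\delta)$ satisfies both required inequalities, provided it is finite.

By \eqref{crude}, $\kappa<\infty$. Next apply Proposition~\ref{hw} to a finite family of cubes whose sides are multiples of $\delta$. It shows that every chain from $y$ to $y'$ in $A$ has at most $C_1N^{1/d}(\langle\e,y'-y\rangle+\delta)$ elements, where $C_1$ does not depend on $\delta$. Then $K(X_N\cap A)$ contains the cube with side $C_1^{-1}N^{-1/d}$, so $\kappa\ge-\log C_1$.
\end{proof}

\begin{Def}
Consider a sequence of pairs $(Y,N)$, where $Y\subset C$ is locally finite and $N\to\infty$. It is \emph{regular} if the following hold, with $Y$ in place of $X_N$:
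\begin{itemize}
\item $|Y\cap B|/N\to\vol B$ for every rational cube $B\subset C$;
\item for each choice of rational data $B,z,\ell,p,\delta,\varepsilon$, with the cube or cell contained in $C$, the conclusions of Propositions~\ref{hw} and~\ref{tension} hold for all but finitely many terms.
\end{itemize}
\end{Def}

\begin{Not}
For each $y\in C$ fix $h_y\in G$ with $h_yy=\e$.
\end{Not}

\begin{Prop}\label{reg}
Let $z_0\in C$ and $\theta>0$, and let $\mathbb L=\theta\Z^d\cap(z_0+C)$. Almost surely the pairs $(h_yX,V(y))$, $y\in\mathbb L$, form a regular sequence.
\end{Prop}
\begin{proof}
The set $h_yX$ is a Poisson process of intensity $V(y)$ in $C$. By Remark~\ref{cone}, only $O(R^d)$ points $y\in\mathbb L$ have $V(y)\le R$. Apply the Borel--Cantelli lemma to each of the countably many conditions.
\end{proof}

\newpage
\section{Proof of the main Theorem}

\begin{Not}
For $x\in X$, let $s_n(x)$ be the supremum of $q_\lambda(x)$ over all ideals $\lambda\subset X$ with $|\lambda|=n$.
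\end{Not}

\begin{Rem}
Conditioning on the set of the first $n$ elements shows that $s_{n+1}(x)\le s_n(x)$.
\end{Rem}

\begin{theorem}\label{main}
Let $d\ge2$, and let $X$ be the Poisson causal set in the light cone or in the orthant. Almost surely, for every $x\in X$,
$$\lim_{n\to\infty}s_n(x)=0.$$
\end{theorem}

We need three lemmas. The first says that if $x$ is likely to come first, the ideal must reach deep into the cone.

\begin{Lemma}\label{deep}
Almost surely the following holds for every rational $z_0\in C$ and every $x\in X\cap(z_0+C)$. There are $K<\infty$ and infinitely many integers $L$ such that
$$Q_\lambda(x)\le KL$$
for every ideal $\lambda$ with $V\le L$ on $\lambda\cap(z_0+C)$.
\end{Lemma}
\begin{proof}
Put $H_L=\{z\in X\cap(z_0+C):V(z-z_0)\le L\}$. Let $Q^L(x)$ be the supremum of $Q_\mu(x)$ over the finite ideals $\mu$ of the poset $H_L$. For $\lambda$ as in the statement, $\lambda\cap(z_0+C)$ is such an ideal, and it is an up-set of $\lambda$. By Proposition~\ref{mono} it suffices to prove that $\liminf_L Q^L(x)/L<\infty$.

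By Remark~\ref{cone}, only finitely many points of $H_L$ lie above any given one. Let $t_\mu$ be uniform on $\Pi(\mu;0,1)$. As $\mu$ increases to $H_L$, the law of $t_\mu$ on any finite set decreases stochastically. So it converges, and the limit does not depend on the exhaustion.

The limit has no ties. To see this, take distinct $y,y'\in H_L$, with $y'$ not above $y$. Let $m$ be the number of points $w\ge y$ in $H_L$, and put $\rho=1-t_\mu(y)$. Condition on the ratios $(1-t_\mu(w))/\rho$ for $w\ge y$ and on all other values of $t_\mu$. Then $\rho$ has density proportional to $\rho^{j-1}$ on an interval $[0,\rho_{\max}]$, for some $j\le m$. Therefore, for all $a,s>0$,
$$\PP\big(|t_\mu(y)-t_\mu(y')|\le s\big)\le\PP(\rho\le a)+2sm/a.$$
Since $\rho$ increases stochastically with $\mu$, the first term tends to $0$ as $a\to0$, uniformly in $\mu$. This excludes ties.

It follows that the probabilities $\PP(\pi(z)=x)$ converge to some limits $\omega(z,x)$. By Propositions~\ref{mono} and~\ref{flux},
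$$\sum_x\omega(z,x)=1,\qquad\sum_z\omega(z,x)=Q^L(x).$$
Both sums are finite, so the passage to the limit is legitimate. The kernel $\omega$ is equivariant under $G_0$, acting with centre $z_0$.

Let $\bar z$ be the radial projection of $z-z_0$ to $M=\{V=1\}$. The measure
$$\EE\sum_{z,x}\omega(z,x)\,\delta_{(\bar z,\bar x)}$$
on $M\times M$ is invariant under the diagonal action of $G_0$. Its first marginal is $L$ times a fixed locally finite measure. By mass transport its two marginals are equal. Indeed, its lift to $G_0\times G_0$ is the image of $\mathrm{Haar}\otimes\nu$ under $(g,h)\mapsto(g,gh)$ for some measure $\nu$, and $G_0$ is unimodular.

Thus $\EE\sum_{x\in X\cap W}Q^L(x)\le C_WL$ for every compact $W\subset z_0+C$. Fatou's lemma completes the proof.
\end{proof}

\begin{Def}
A \emph{test} consists of:
\begin{itemize}
\item rational closed cubes $B'\subset B\subset B^+\subset C$, each in the interior of the next;
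\item a polynomial $v$ with rational coefficients such that $\nabla v\in C$ and $\LL v<0$ on $B^+$;
\item a rational number $\eta>0$.
\end{itemize}
A function $t$ on a set $Y$ \emph{fails} the test if
$$t\ge v+\eta\ \text{ on }Y\cap(B^+\setminus B'),\qquad t\ge v-\eta\ \text{ on }Y\cap B',$$
and $t(y)\le v(y)-\eta/2$ for some $y\in Y\cap B'$.
\end{Def}

\begin{Lemma}\label{barrier}
For every test there is $c>0$ such that the following holds for all but finitely many terms $(Y,N)$ of any regular sequence. Let $\lambda$ be a finite ideal of $Y$, and let $R\ge\max_{B^+}v+\eta$. Let $t$ be uniform on $\Pi(\lambda;0,R)$, and put $t=\infty$ outside $\lambda$. Then $t$ fails the test with probability at most $e^{-cN}$.
\end{Lemma}
\begin{proof}
Let $0<\delta<\eta/2$ be a constant, to be chosen in Step $4^\circ$. Put $Z=Y\cap B$. Let $a=v-\eta$ on $B'$ and $a=v$ on $B\setminus B'$. Put
$$\Pi_0=\Pi(Z;a,v+\delta),\qquad J=(\nabla\sigma)(\nabla v),\qquad S=\int_B\big(\kappa+\sigma(\nabla v)\big).$$

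\medskip\noindent$1^\circ$. \emph{Reduction to $\Pi_0$.}
Condition on the values of $t$ outside $Z$ and on the first two inequalities in the definition of failure. Then $t$ is uniform on a polytope $\Pi(Z\cap\lambda;a',b')$ with $a'\ge a$. Here $b'(y)$ is the minimum of $R$ and of the values $t(y')$ for $y'>y$, $y'\notin B$.

We claim that $b'\ge v+\delta$ for large $N$. If $y'\in B^+$, then $t(y')\ge v(y')+\eta\ge v(y)+\eta$. Otherwise the segment from $y$ to $y'$ passes through a point $w$ midway between the boundaries of $B$ and $B^+$. By regularity, there is $y''\in Y\cap(B^+\setminus B)$ with $y''\le w$ and $|y''-w|=o(1)$, uniformly in $w$. Then
$$t(y')\ge t(y'')\ge v(w)+\eta-o(1)\ge v(y)+\delta.$$

Let $s$ be uniform on $\Pi_0$. Condition $s$ on its values on the up-set $Z\setminus\lambda$ and apply Proposition~\ref{mono}. We see that $t$ dominates $s$ on $Z$. It therefore suffices to show that
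$$\Pi_1=\{s\in\Pi_0:\ s(y)\le v(y)-\eta/2\text{ for some }y\in Z\cap B'\}$$
occupies an exponentially small part of $\Pi_0$.

\medskip\noindent$2^\circ$. \emph{We have $\liminf\Lambda_N(\Pi_0)\ge S$.}
Given $u\in\R_+^Z$, define $s$ recursively by
$$s(y)=\max\Big(v(y),\max_{y'<y}s(y')\Big)+u(y).$$
This map is injective and preserves volume. The function $s$ is increasing, $s\ge v$, and $s(y)$ is the maximum of $v(y_1)+\sum u(y_j)$ over chains $y_1<\dots<y_k=y$. So $s\in\Pi_0$ whenever all chains satisfy
\begin{equation}\label{chain}
\sum_j u(y_j)\le v(y_k)-v(y_1)+\delta.
\end{equation}

Fix $\varepsilon>0$. By Vitali's covering theorem, there are disjoint rational cells $D_1,\dots,D_m\subset B$ that cover all but volume $\varepsilon$ of $B$, and whose slopes satisfy $\nabla v-p_i\in C$ and $|\nabla v-p_i|<\varepsilon$ on $D_i$. Take $u\in K(Z\cap D_i,p_i,\delta/2m)$ on each cell. On the remaining points take $0\le u\le\theta N^{-1/d}$.

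A chain meets each cell in a single run, so the cells contribute at most $v(y_k)-v(y_1)+\delta/2$ to the sum in \eqref{chain}. By Proposition~\ref{hw}, the remaining points contribute at most $\delta/2$, for a suitable $\theta>0$ independent of $\varepsilon$. By Proposition~\ref{tension}, the set of these $u$ has $\liminf\Lambda_N\ge S-O(\varepsilon)$. Let $\varepsilon\to0$.

\medskip\noindent$3^\circ$. \emph{An upper bound near a given profile.}
Extend each $s\in\Pi_0$ to the increasing function
$$\hat s(z)=\max\big(v(z)-\eta,\ \max\{s(y):y\in Z,\ y\le z\}\big),\qquad z\in B.$$
It satisfies $v-\eta\le\hat s\le v+\delta$. Let $f$ be any increasing function on $B$ with these bounds, and let $\varepsilon'>0$. We claim that $f$ has an $L^1$-neighbourhood $\mathcal N$ such that
\begin{equation}\label{upper}
\limsup\Lambda_N\{s\in\Pi_0:\hat s\in\mathcal N\}\le S+\int_B\langle J,\nabla f-\nabla v\rangle+\varepsilon'.
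\end{equation}

Fix a small rational $\varepsilon>0$. Let $E$ be the set of interior points of $B$ at which $f$ is differentiable, which are Lebesgue points of $\nabla f$, and at which $|\nabla f|\le P$. For large $P$ we have $\vol(B\setminus E)<\varepsilon$. There is a finite set of rational slopes such that each $z\in E$ has a slope $p$ in it with $p-\nabla f(z)\in C$ and $|p-\nabla f(z)|<\varepsilon$.

Vitali's theorem now gives finitely many disjoint rational cells $D_i$ in the interior of $B$, covering all but volume $2\varepsilon$. Each has a point $z_i\in E$ and the corresponding slope $p_i$. We may take the sizes $\ell_i$ so small that:
\begin{itemize}
\item the mean of $|\nabla f-p_i|$ over $D_i$ is less than $2\varepsilon$;
\item $f$ is within $\ell_i\delta(\varepsilon)/8$ of its tangent function at $z_i$ on a neighbourhood of $\overline{D_i}$.
\end{itemize}
By Remark~\ref{helly}, we can choose $\mathcal N$ so that all increasing functions in $\mathcal N$ satisfy the last condition with $4$ in place of $8$, on smaller neighbourhoods.

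Use the injective, volume-preserving coordinates
$$u(y)=s(y)-\max\Big(v(y)-\eta,\max_{y'<y}s(y')\Big)\ge0.$$
Let $y_1<\dots<y_k$ be a chain in $D_i$. By regularity there is $y_0\in Z$ with $y_0<y_1$ and $|y_0-y_1|=o(1)$. If $\hat s\in\mathcal N$ and $N$ is large, then
$$\sum_{j\ge1}u(y_j)\le s(y_k)-s(y_0)\le\langle p_i,y_k-y_1\rangle+\ell_i\delta(\varepsilon).$$
So the restriction of $u$ to $D_i$ lies in $K(Z\cap D_i,p_i,\ell_i\delta(\varepsilon))$.

At most $3\varepsilon N$ points remain, and all chain sums of $u$ are at most $\max_Bv-\min_Bv+2\eta$. By \eqref{crude} and Proposition~\ref{tension}, the left side of \eqref{upper} is at most
$$\sum_i(\kappa+\sigma(p_i))\vol D_i+O(\varepsilon\log(1/\varepsilon)).$$
By concavity, $\sigma(p_i)\le\sigma(\nabla v)+\langle J,p_i-\nabla v\rangle$. Integrate this over the cells, and use $\langle J,\nabla f\rangle\ge0$ on the rest of $B$. For small $\varepsilon$ we obtain \eqref{upper}.

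\medskip\noindent$4^\circ$. \emph{Conclusion.}
If $s\in\Pi_1$, then $\hat s\le v-\eta/4$ on a set of fixed positive volume just below the offending point. So $\int_B(v-\hat s)_+\ge c_1$, where $c_1>0$ depends only on the test.

Let $\mathcal F$ be the compact set of increasing functions $f$ on $B$ such that
$$v-\eta\le f\le v+\delta,\qquad f\ge v\ \text{ a.e.\ on }B\setminus B',\qquad\int_B(v-f)_+\ge c_1.$$
By regularity, every limit point as $N\to\infty$ of functions $\hat s$ with $s\in\Pi_1$ belongs to $\mathcal F$.

Let $f\in\mathcal F$. The singular part of the gradient of $f$ pairs nonnegatively with $J$. The trace of $f-v$ on $\partial B$ lies in $[0,\delta]$, and $\dv J=\LL v\le-c_2<0$. Integration by parts therefore gives
$$\int_B\langle J,\nabla f-\nabla v\rangle\le\int_{\partial B}(f-v)\langle J,\mathbf n\rangle-\int_B(f-v)\dv J\le C_2\delta-c_1c_2,$$
where $C_2$ depends only on the test.

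Choose $\delta$ with $C_2\delta<c_1c_2/4$, and take $\varepsilon'=c_1c_2/4$. Cover $\mathcal F$ by finitely many of the open neighbourhoods from Step $3^\circ$. For large $N$ they contain $\hat s$ for all $s\in\Pi_1$. Hence $\limsup\Lambda_N(\Pi_1)\le S-c_1c_2/2$. Together with Step $2^\circ$, this proves the Lemma.
\end{proof}

\begin{Def}
An increasing lower semicontinuous function $f:C\to[0,\infty]$ is a \emph{supersolution} if $f-v$ never has a finite local minimum at a point where the smooth function $v$ satisfies $\nabla v\in C$ and $\LL v<0$.
\end{Def}

\begin{Lemma}\label{liouville}
If a supersolution satisfies $\vol\{f<T\}\le2T$ for all $T>0$, then $f\equiv\infty$.
\end{Lemma}
\begin{proof}
Let $\mathcal S$ be the class of such supersolutions. By Remark~\ref{cone}, it is invariant under $f\mapsto|\det g|^{-1}f\circ g$ for $g\in G$.

The class is also closed under the limits of Remark~\ref{helly}. The volume bound passes to the limit by Fatou's lemma. Suppose $f-v$ has a finite local minimum. We may make it strict by a small change of $v$, and then \eqref{epi} yields local minima of $f_k-v$ at nearby points.

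Finally, every $f\in\mathcal S$ satisfies $V(z)\le2f(z)$, because $f$ is increasing.

Suppose some member of $\mathcal S$ is not identically infinite. Then $m=\inf_{f\in\mathcal S}f(\e)$ lies in $[1/2,\infty)$, and it is attained by some $f\in\mathcal S$. By invariance, $f\ge mV$ everywhere, with equality at $\e$. Since $\vol\{V<1\}=\infty$, we cannot have $f\equiv mV$. So the open set $\Omega=\{f>mV\}$ is neither empty nor all of $C$.

We now apply Hopf's argument. There is a closed ball $D\subset C$, with centre $z_1$ and radius $r$, that lies in $\Omega$ except for one boundary point $z_*\notin\Omega$. Let $D'\subset C$ be a small closed ball about $z_*$ not containing $z_1$. Put
$$\psi=e^{-\alpha|z-z_1|^2}-e^{-\alpha r^2},\qquad v=mV+\varepsilon\psi.$$
Since $\LL(mV)=0$, on $D'$ we have
$$\LL v=\varepsilon\Big(\sum_{i,j}\sigma_{ij}(m\nabla V)\psi_{ij}+\langle b,\nabla\psi\rangle\Big)+O(\varepsilon^2),$$
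where the bounded vector field $b$ does not depend on $\alpha$. The matrix $(\sigma_{ij})$ is negative definite, so the bracket is negative on $D'$ for large $\alpha$. Fix such an $\alpha$.

For small $\varepsilon>0$ we then have $\nabla v\in C$ and $\LL v<0$ on $D'$. Also $f-v>0$ on $\partial D'$: on $\partial D'\cap D$ the function $f-mV$ has a positive lower bound, and outside $D$ we have $\psi<0$. But $f(z_*)=v(z_*)$. So $f-v$ has a finite minimum in the interior of $D'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a realization of $X$ for which Lemma~\ref{deep} holds, and for which Proposition~\ref{reg} holds for all rational parameters. Suppose that $s_n(x)>c>0$ for all $n$. We construct a function forbidden by Lemma~\ref{liouville}.

Choose a rational $z_0$ with $0\ll z_0\ll x$, and let $K$ be given by Lemma~\ref{deep}. Choose a rational $\theta>0$ so small that for every $z'\in\R^d$ some $y\in\theta\Z^d$ satisfies $z'-\frac34z_0\ll y\ll z'$. If $z'\ge z_0$, this point $y$ belongs to $\mathbb L=\theta\Z^d\cap(z_0/4+C)$, and $z'/4\le y\le z'$. Enumerate all tests.

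Fix $k$. Take a large $L$ from Lemma~\ref{deep}, and put $m=\lceil2KL/c\rceil$. Take $n$ much larger than $L$, and an ideal $\lambda$ with $|\lambda|=n$ and $q_\lambda(x)>c$. Let $t$ be uniform on $\Pi(\lambda;0,n)$, and put $t=\infty$ outside $\lambda$. Let $\lambda_m$ be the set of the $m$ points with the smallest values of $t$. Then
$$c<q_\lambda(x)=\EE\,q_{\lambda_m}(x).$$
If $V\le L$ on $\lambda_m\cap(z_0+C)$, then $q_{\lambda_m}(x)\le KL/m\le c/2$. So with probability at least $c/2$,
\begin{equation}\label{far}
\lambda_m\text{ contains a point }z\in z_0+C\text{ with }V(z)>L.
\end{equation}
The following hold with probability tending to $1$ as $L\to\infty$:
\begin{enumerate}
\item $t\le2m$ on $\lambda_m$, and $|\{t\le T\}|\le2T$ for all $T\ge\sqrt L$;
\item for every $y\in\mathbb L$ with $4^{-d}L\le V(y)\le L$, the function $V(y)^{-1}\,t\circ h_y^{-1}$ on $h_yX$ fails none of the first $k$ tests.
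\end{enumerate}
The first statement follows from binomial tail bounds. The second follows from Proposition~\ref{reg} and Lemma~\ref{barrier}, since there are $O(L^d)$ such points $y$.

Take $L\ge k$ so large that some realization of $t$ satisfies \eqref{far}, 1) and 2). On the segment from $z_0$ to $z$ there is a point $z'$ with $V(z')=L$. Choose $y\in\mathbb L$ with $z'/4\le y\le z'$, and put
$$N_k=V(y),\qquad Y_k=h_yX,\qquad t_k=N_k^{-1}\,t\circ h_y^{-1}.$$
The sequence $(Y_k,N_k)$ is regular. Since $y\le z$, we have $t_k\le2m/N_k\le K'$ at all points of $Y_k$ below $\e$, where $K'$ does not depend on $k$.

Extend $t_k$ to $C$ by $t_k(w)=\sup\{t_k(w'):w'\in Y_k,\ w'\le w\}$, with $\sup\varnothing=0$. Pass to a subsequential limit $f$ as in Remark~\ref{helly}. Then $f(\e)\le K'$. In the second part of \eqref{epi} the points $z_k$ may be taken in $Y_k$: replace each of them by a nearby point of $Y_k$ below it.

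Let $T>0$. On any compact subset of the interior of $\{f<T\}$ we have $t_k<T$ for large $k$. By 1), at most $2TN_k$ points of $Y_k$ satisfy $t_k<T$. The boundary of the down-set $\{f<T\}$ has measure zero, so regularity gives $\vol\{f<T\}\le2T$.

It remains to check that $f$ is a supersolution. Suppose that $f-v_0$ has a local minimum equal to $0$ at $z_*$, where $\nabla v_0(z_*)\in C$ and $\LL v_0(z_*)<0$. Replace $v_0$ by its Taylor polynomial of degree two minus a small multiple of $|z-z_*|^2$. The minimum becomes strict, and the two conditions at $z_*$ persist.

Choose small rational cubes $B'\subset B\subset B^+$ with $z_*$ interior to $B'$. Choose a rational $\eta>0$ such that $f-v_0>2\eta$ on $B^+\setminus\operatorname{int}B'$. A rational polynomial $v$ close to $v_0+\frac34\eta$ then defines a test, and
$$f>v+\eta\ \text{ on }B^+\setminus\operatorname{int}B',\qquad f>v-\eta\ \text{ on }B',\qquad f(z_*)<v(z_*)-\eta/2.$$
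By \eqref{epi}, $t_k$ fails this test for all large $k$ in the subsequence. This contradicts 2).

Thus $f$ satisfies the hypotheses of Lemma~\ref{liouville}, although $f(\e)<\infty$. This contradiction proves the Theorem.
\end{proof}

\newpage
\section{Proof of Corollary \ref{cor}}

\begin{Not}
For ideals $\nu$ and $\lambda$, let $\dim(\nu,\lambda)$ be the number of upward paths from $\nu$ to $\lambda$.
\end{Not}

\begin{Col}[From Theorem \ref{main}]\label{cor}
Almost surely:
\begin{enumerate}
\item for every nonempty ideal $\nu$, the Martin kernel $\dim(\nu,\lambda)/\dim(\varnothing,\lambda)$ tends to $0$ as $|\lambda|\to\infty$;
\item the graph of ideals of $X$ has no central measure, even if its paths are not required to exhaust $X$.
\end{enumerate}
\end{Col}
\begin{proof}
1) The kernel is the probability that a uniform linear extension of $\lambda$ begins with a given linear extension of $\nu$. If $x$ is the first element of the latter, this probability is at most $s_{|\lambda|}(x)$.

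2) Let $(\lambda_n)$ be a random path whose law is central. For every $x$ and $n$,
$$\PP(\lambda_1=\{x\})=\EE\,q_{\lambda_n}(x)\le s_n(x).$$
So $\PP(\lambda_1=\{x\})=0$ for all $x$. This is impossible, since $X$ is countable.
\end{proof}

\newpage
\section{Proof of Theorem \ref{cosm}}

\begin{Not}
Let $d\ge2$, let $I$ be an open interval, and let $w$ be a positive continuous function on $I$. Let $X_w$ be the Poisson process of intensity $w(\tau)\,d\tau\,d\xi$ on $I\times\R^{d-1}$, ordered by the light cone.
\end{Not}

\begin{Rem}
This is the causal set of a flat universe with conformal time $\tau$ and scale factor $w^{1/d}$. The scale factor $t^\gamma$ falls under part 1) below if $0\le\gamma<1$, and under part 2) if $\gamma>1$. The flat big bang model with a positive cosmological constant has $I$ bounded and $w(\tau)\asymp|\tau|^{-d}$ near $0$, so it falls under part 2).
\end{Rem}

\begin{theorem}\label{cosm}
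\leavevmode
\begin{enumerate}
\item Let $I=(0,\infty)$ and $w=c\tau^\alpha$ with $\alpha\ge0$. Then $X_w$ almost surely has no central measure.
\item Let $I=(\tau_-,0)$, where $-\infty\le\tau_-<0$. Suppose that $\int w(\tau)|\tau|^{d-1}d\tau$ converges at $\tau_-$ and diverges at $0$. Then $X_w$ almost surely has a central measure under which almost every path exhausts $X_w$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Let $L$ run over the powers of $2$. For $|\xi|\le L/2$, consider the up-set $U=\{(\tau,\xi'):|\xi'-\xi|<L+\tau\}$ and the finite poset $D_{L,\xi}=X_w\cap U\cap\{\tau\le L\}$.

The past of any point of $U$ with $\tau>L$ contains a box $[L/4,L/2]\times(\text{a cube of side }c'L)$. This box can be taken from a fixed family whose cardinality is bounded independently of $L$. By the Borel--Cantelli lemma, for large $L$ each box of the family contains more than $n_L=\lfloor c''L^{\alpha+d}\rfloor$ points. So every ideal $\lambda$ of size $n_L$ satisfies $\lambda\cap U\subset D_{L,\xi}$.

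Fix $x$. For large $L$, Proposition~\ref{mono} gives $Q_\lambda(x)\le Q_{D_{L,\xi}}(x)$ for all $|\xi|\le L/2$. Let $R_L(x)$ be the mean of the right side over these $\xi$. Recall that $\sum_xQ_D(x)=|D|$. Invariance under spatial translations now gives, for compact $W$,
$$\EE\sum_{x\in X_w\cap W}R_L(x)\le C_WL^{1-d}\,\EE|D_{L,0}|=O(L^{\alpha+1}).$$
By Fatou's lemma, $R_L(x)=O(L^{\alpha+1})$ along a subsequence. Along it $s_{n_L}(x)=O(L^{1-d})$. Hence $s_n(x)\to0$, and we conclude as in Corollary~\ref{cor}.

2) Let $\xi_1,\xi_2,\dots$ be dense in $\R^{d-1}$, and put $D_j=\{(\tau,\xi)\in X_w:|\xi-\xi_j|<|\tau|\}$. These down-sets cover $X_w$. By hypothesis, almost surely each $D_j$ is infinite, and its part with $\tau\le-\varepsilon$ is finite for every $\varepsilon>0$.

If $z\in D_j$, then all points of $D_j$ with $\tau$ close enough to $0$ lie above $z$. So only finitely many points of $D_j$, say $k_j(z)$, fail to lie strictly above $z$. Applying this to the top of a $k$-element chain, we see that only finitely many points of $D_j$ have fewer than $k$ predecessors.

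Choose ideals $\lambda_{j,n}\subset D_j$ of size $\lfloor2^{-j}n\rfloor$, and let $\lambda_n=\bigcup_j\lambda_{j,n}$. Then $\lfloor n/2\rfloor\le|\lambda_n|\le n$. Consider a uniform linear extension of $\lambda_n$.

The ideal $\bigcup_{j\le J}\lambda_{j,n}$ misses at most $2^{-J}n$ points of $\lambda_n$. By Proposition~\ref{flux}, for $i\le k$ and large $n$, the $i$-th element lies outside this ideal with probability at most $2^{-J}n/(|\lambda_n|-k)\le2^{2-J}$. If it lies inside, it belongs to a finite set depending only on $J$ and $k$. So the laws of the first $k$ elements are tight for every $k$. A subsequential limit is a probability measure on infinite paths, and it is central.

Finally, let $z\in D_j$. For large $n$ we have $z\in\lambda_{j,n}$, and the position of $z$ in any linear extension of $\lambda_{j,n}$ is at most $k_j(z)$. Let $t$ be uniform on $\Pi(\lambda_n;0,n)$. By Proposition~\ref{mono},
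$$\EE\,t(z)\le\frac{n\,k_j(z)}{|\lambda_{j,n}|+1}\le2^jk_j(z).$$
Also $\EE|\{t\le T\}|\le T$. Hence the position of $z$ in the linear extension of $\lambda_n$ is tight. Under the limit measure, every $z$ therefore appears almost surely.
\end{proof}

\newpage
\end{document}
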